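# Threshold θ ≥ 2 contact processes on homogeneous trees of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the threshold $\theta\ge2$ contact process with infection parameter $\lambda$ on the homogeneous tree of degree $b+1\ge3$, started from product measure with density $p$. Fontes and Schonmann proved a dichotomy between survival with a density gap and exponential extinction when $b$ is large and $\lambda=O(1/b)$. We remove both restrictions. For all $b,\theta,\lambda,p$, the density either stays above $b^{-\theta/(\theta-1)}/(2000\log b)$ forever or is $O(e^{-t})$. Among bounds that do not depend on $\lambda$, this one is optimal up to a factor of order $\log b$. For $1/b\ll\lambda\ll1/\log b$ we find the asymptotically exact gap. It follows that the transition is discontinuous and sharp whenever $\theta\le b$, which is exactly when there is a transition. We also prove that, as $\lambda\to\infty$, the critical density converges to the threshold for full occupation in bootstrap percolation.

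## 1. Introduction and results

**1.1 Preliminaries.** Throughout, $b\ge2$ and $\theta\ge2$ are integers, and $\mathbb T_b$ is the tree in which every site has $d=b+1$ neighbors. We fix a site $o$, write $\mathcal N_v$ for the set of neighbors of $v$, and identify a configuration with its set of occupied sites.

Give each site independent Poisson processes of $D$ marks, at rate $1$, and of $U$ marks, at rate $\lambda$. In the threshold $\theta$ contact process $(\eta_t)$, a $D$ mark vacates its site, and a $U$ mark occupies its site if at least $\theta$ neighbors are occupied. Initially the sites are occupied independently with probability $p$. The density $\rho_t=\mathbb P(o\in\eta_t)$ is nondecreasing in $\lambda$ and $p$, and satisfies

$$\frac{d}{dt}\rho_t=-\rho_t+\lambda\,\mathbb P\big(o\notin\eta_t,\ |\mathcal N_o\cap\eta_t|\ge\theta\big).\tag{1.1}$$

In particular $e^t\rho_t$ is nondecreasing.

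When two copies of the process use the same marks, a discrepancy can appear at a site only at a $U$ mark, and only if a neighbor has one. Also, $n$ given sites carry $U$ marks in a given order, within a time interval of length $T$, with probability at most

$$(\lambda T)^n/n!.\tag{1.2}$$

Thus the state of a site at time $t$ depends on an a.s. finite part of the construction, and $\rho_t$ is continuous in $(\lambda,p)$.

The process *dies out* from density $p$ if $\rho_t\to0$, and *survives* otherwise. As in [FS1], $\lambda_{\rm c}$ is the supremum of the $\lambda$ for which it dies out from density $1$, and $p_{\rm c}(\lambda)$ is the supremum of the densities from which it dies out. Requiring exponentially fast convergence defines $\lambda_{\exp}$ and $p_{\exp}(\lambda)$. The limits as $\lambda\to\infty$ are denoted $p_{\rm c}(\infty)$ and $p_{\exp}(\infty)$.

**1.2 The mean-field model and bootstrap percolation.** Let $\mathrm{Bin}(\kappa,x,\theta)$ be the probability of at least $\theta$ successes in $\kappa$ independent trials with success probability $x$. The mean-field model of degree $\kappa$ is the equation $x'=G_{\kappa,\lambda}(x)$, where

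$$G_{\kappa,\lambda}(x)=-x+\lambda(1-x)\,\mathrm{Bin}(\kappa,x,\theta).$$

Set $p_{\rm c}^{\rm MF}(\kappa,\lambda)=\inf\{x\in(0,1]:G_{\kappa,\lambda}(x)\ge0\}$, with $\inf\emptyset=\infty$. Let $\lambda_{\rm c}^{\rm MF}(\kappa)$ be the least $\lambda$ for which this is finite.

A set $K$ is *closed* if every site outside $K$ has fewer than $\theta$ neighbors in $K$. Connected sets are closed, because $\theta\ge2$. The process never leaves a closed set that contains it. The smallest closed set containing $A$, denoted $[A]$, is the final state of bootstrap percolation started from $A$. For $\theta\le b$, write

$$B(x)=\mathrm{Bin}(b,x,\theta),\qquad p_{\rm f}=\sup_{0<x<1}\frac{x-B(x)}{1-B(x)}.$$

This is the density above which $[\eta_0]$ is the whole tree [CLR], [BPP]. We have $0<p_{\rm f}\le1-1/b$, with equality on the right when $\theta=b$.

**1.3 Results.** Define

$$m=b^{-\theta/(\theta-1)},\qquad \delta=\frac{m}{2000\log b}.$$

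**Theorem 1.** *For all $b\ge2$, $\theta\ge2$, $\lambda\ge0$ and $p\in[0,1]$, exactly one of the following holds:*

$$\rho_t\ge\delta\quad\text{for all }t\ge0,\tag{1.3}$$

$$e^t\rho_t\ \text{ converges to a finite limit as }t\to\infty.\tag{1.4}$$

*The set $\mathcal D$ of pairs $(\lambda,p)$ for which (1.4) holds is relatively open in $[0,\infty)\times[0,1]$.*

For $\theta>b$ the proof shows that (1.4) always holds. In all other cases there is a transition, and it is discontinuous.

**Corollary 1.** *Let $2\le\theta\le b$. Then $0<\lambda_{\exp}=\lambda_{\rm c}<\infty$, and at $\lambda_{\rm c}$ the upper invariant measure has density at least $\delta$. For every $\lambda\ge\lambda_{\rm c}$ we have $0<p_{\exp}(\lambda)=p_{\rm c}(\lambda)<1$, and the process survives from density $p_{\rm c}(\lambda)$.*

For small $\lambda$ the gap improves to that of a mean-field model with almost the same parameter.

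**Theorem 2.** *Put $s=\sqrt{\lambda\log(e/\delta)}$ and $\lambda'=\lambda e^{2s+s^2}$. If (1.3) holds, then $\lambda'\ge\lambda_{\rm c}^{\rm MF}(b+1)$ and*

$$\rho_t\ge p_{\rm c}^{\rm MF}(b+1,\lambda')\quad\text{for all }t\ge0.$$

**Corollary 2.** *(i) For each $A<\infty$ there is $c>0$ such that, for all $b\ge2$ and $\lambda\le A/b$, alternative (1.3) implies $\rho_t\ge c/b$ for all $t\ge0$.*

*(ii) Fix $\theta$, and let $b\to\infty$ with $\lambda b\to\infty$ and $\lambda\log b\to0$. For the process started from density $p_{\rm c}(\lambda)$,*

$$\inf_{t\ge0}\rho_t\ \sim\ p_{\rm c}(\lambda)\ \sim\ \Big(\frac{\theta!}{\lambda b^\theta}\Big)^{1/(\theta-1)}.$$

The last theorem identifies the critical density at $\lambda=\infty$.

**Theorem 3.** *Let $2\le\theta\le b$.*

*(i) If $p<p_{\rm f}$, or if $p=p_{\rm f}$ and $\theta<b$, then (1.4) holds for every $\lambda$.*

*(ii) If $p>p_{\rm f}$, then (1.3) holds for all large $\lambda$.*

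*Consequently $p_{\exp}(\infty)=p_{\rm c}(\infty)=p_{\rm f}$. For fixed $\theta$,*

$$\lim_{b\to\infty}b^{\theta/(\theta-1)}p_{\rm c}(\infty)=\Big(1-\frac1\theta\Big)\big((\theta-1)!\big)^{1/(\theta-1)}.\tag{1.5}$$

By part (ii), no constant larger than $p_{\rm f}$ can replace $\delta$ in Theorem 1. So, for fixed $\theta$, our $\delta$ is optimal up to a factor $O(\log b)$. We do not know whether this logarithm can be removed. Nor do we know whether $\lambda'$ can be replaced by $\lambda$ in Theorem 2.

**1.4 Related previous results.** The closest work is that of Fontes and Schonmann [FS1]. Their Theorem 2 gives the dichotomy for $\lambda\le A/b$ and $b\ge b_0(A,\theta)$, with a lower bound $c/b$ on time averages of the density. It is contained in Theorem 1 and Corollary 2(i) above. They obtained the dichotomy for all $b$ and $\lambda$ on the oriented tree, extending a result for $b=\theta=2$ that they attribute to [DG]. They also bounded $b^{\theta/(\theta-1)}p_{\rm c}(\infty)$ away from $0$ and $\infty$, and asked whether $p_{\rm c}(\infty)=p_{\exp}(\infty)$. Their lower bound requires $[\eta_0]$ to have finite clusters, a property that fails before $p_{\rm f}$ is reached [FS2]. We borrow from [FS1] the process with a frozen spin, and we quote two of its results:

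- (Proposition 1) If $\lambda$ is such that the process survives from density $1$, then $p_{\rm c}(\lambda)\le\lambda/(\lambda+1)$.
- (Theorem 1) If $\lambda/(\lambda+1)>\lambda_{\rm c}^{\rm MF}(b)$, then $p_{\rm c}(\lambda)\le p_{\rm c}^{\rm MF}(b,\lambda/(\lambda+1))$.

Chatterjee and Durrett [CD] proved a first-order transition for the *discrete time* threshold process on random regular graphs and on trees of degree at least $\theta+2$. Nam [Nam] treated random graphs with general degrees. The idea of deriving a gap on the tree from the sparsity of small sets comes from [CD]. Their argument shows that a small occupied set shrinks at each update. In continuous time with large $\lambda$ a small set can grow, and we study its closure instead.

We express sparsity through entropy inequalities for factors of i.i.d. [Bow], [RV], [BS], [BGH]. Lemma 1 is a standard type of consequence of them. The edge count in Lemma 2 is modeled on lower bounds for contagious sets [CFKR], [FKR]. The resampling in Lemma 3 follows the overlap gap method of [GS] and [RV]. The case $\theta=b$ of Theorem 3(ii) uses a Peierls-type expansion in the spirit of [Toom] and [DG]; see also [SST].

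On $\mathbb Z^n$ with $n\ge3$ the picture is different: for $\theta=2$ and large $\lambda$, the process survives from every positive density [Chen], [OS].

**1.5 Organization of the paper.** Section 2 shows that the closure of a sparse factor of i.i.d. contains no $\theta$-ary tree. Section 3 shows that this forces extinction at rate $e^{-t}$, and proves Theorem 1 and Corollary 1. Section 4 proves Theorem 2 and Corollary 2, and Section 5 proves Theorem 3.

## 2. Sparse factors of i.i.d.

A *factor set* is a random set of sites obtained from i.i.d. labels on the sites by a measurable map that commutes with all automorphisms of $\mathbb T_b$. For example, $\eta_t$ is a factor set. Independent families of labels can be merged into one, so extra i.i.d. randomness is allowed. With $o'$ a neighbor of $o$, put

$$a(S)=\mathbb P(o\in S),\qquad \mathrm{edg}(S)=\tfrac d2\,\mathbb P(o,o'\in S).$$

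These are the densities of sites and of edges in $S$. Let $N_r$ be the number of sites in a ball of radius $r$.

We use two known inequalities for the Shannon entropy $H$ of the indicators $X_v$ of a factor set. Both are in [BGH], where the first is called the edge-vertex inequality and the second is part of Theorem 6:

$$\tfrac d2\,H(X_o,X_{o'})\ge(d-1)H(X_o),\qquad H\big((X_v)_{v\in\mathcal N_o}\big)\ge(d-1)H(X_o).$$

The relative entropy of a joint law with respect to the product of its marginals is therefore at most $\frac2dH(X_o)$ in the first case, and at most $H(X_o)$ in the second. Recall that $H(X_o)\le a\log(e/a)$, where $a=a(S)$. The variational formula for relative entropy gives $\mu(A)\log z\le D(\mu\|\nu)+(z-1)\nu(A)$ for every event $A$ and every $z\ge1$. Hence, for $z\ge1$,

$$\mathrm{edg}(S)\log z\le a\log(e/a)+\tfrac d2\,za^2,\tag{2.1}$$

$$\mathbb P(|\mathcal N_o\cap S|\ge\theta)\log z\le a\log(e/a)+(z-1)\,\mathrm{Bin}(d,a,\theta).\tag{2.2}$$

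**Lemma 1.** *Let $k>1$. If a factor set has $a(S)>0$ and $\mathrm{edg}(S)\ge k\,a(S)$, then*

$$a(S)\ge e^{-2/(k-1)}\,b^{-k/(k-1)}.$$

*Proof.* The claim is trivial if $a>1/b$. Otherwise take $z=1/(ba)$ in (2.1). Since $d\le2b$, we get $k\log(1/(ba))\le\log(e^2/a)$, which is the claim. ∎

Set $L=\lceil9\log b\rceil$, so that $7\le L\le11\log b$ and $L\delta<e^{-5}m$. A path $P$ disjoint from a set $A$ is *addable to $A$* in either of two cases:

- $P$ is a single site with at least $\theta$ neighbors in $A$;
- $P$ has $L$ sites, each with at least $\theta-1$ neighbors in $A$.

In both cases, adding $P$ to $A$ creates at least $(\theta-1/L)|P|$ edges. A set with no addable path is *$L$-closed*. Such a set is closed.

**Lemma 2.** *Every factor set $S$ with $a(S)<\delta$ is contained in an $L$-closed factor set $C$ with $a(C)\le L\delta$.*

*Proof.* Choose $r\ge2L$ with $L\delta+L/N_r<e^{-5}m$. We construct factor sets $S=S_0\subset S_1\subset\cdots$. In round $n$, draw fresh uniform labels, and select each site whose label is the smallest within distance $r$ of it. Each selected site that is an endpoint of a path addable to $S_n$ adds one such path, namely the one whose other endpoint has the smallest label. This defines $S_{n+1}$.

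The paths added in one round are disjoint and nonadjacent. Write $a_n=a(S_n)$. The mass transport principle [LP, Chapter 8] gives

$$a_{n+1}-a_n\le L/N_r,\qquad \mathrm{edg}(S_n)\ge(\theta-1/L)(a_n-a_0).$$

The union $C$ of the $S_n$ is a.s. $L$-closed. Indeed, a path addable to $C$ would be addable to $S_n$ for all large $n$. Its endpoint is selected infinitely often, and so would have been added.

Suppose that some $a_n$ is at least $L\delta$, and take the first such $n$. Then $a_n<e^{-5}m$. Since $a_0\le a_n/L$, we have $\mathrm{edg}(S_n)\ge ka_n$ with $k=(\theta-1/L)(1-1/L)$. Now $\theta-k\le3(\theta-1)/L$, so $k-1\ge1/2$ and

$$\frac k{k-1}-\frac\theta{\theta-1}=\frac{\theta-k}{(k-1)(\theta-1)}\le\frac6L.$$

Lemma 1 gives $a_n\ge e^{-4}b^{-6/L}m>e^{-5}m$, a contradiction. ∎

The *core* of a set is its largest subset in which every site has at least $\theta+1$ neighbors. Lemma 1 by itself excludes cores only up to densities of order $b^{-(\theta+1)/(\theta-1)}$. The next lemma is what yields the correct exponent.

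**Lemma 3.** *If $C$ is an $L$-closed factor set with $a(C)<1$, then its core is a.s. empty.*

*Proof.* Let $\omega$ denote the labels that define $C$, and write the core of $C$ as $K(\omega)$. Take an independent copy $\omega'$ of $\omega$, and independent uniform variables $u_v\in[0,1]$. For $0\le i\le n$, let $\omega_i$ equal $\omega'$ at the sites with $u_v\le i/n$, and $\omega$ elsewhere. Put $K_i=K(\omega_i)$. Then $K_0\subset C$, while $K_n$ is independent of $C$.

Let $a_*>0$ be the bound of Lemma 1 for $k=1+1/(2N_L)$. The event $\{o\in K(\omega)\}$ can be approximated by events that depend on finitely many labels. The labelings $\omega_i$ and $\omega_{i+1}$ differ at a given site with probability at most $1/n$. We can therefore choose $n$ such that

$$a(K_{i+1}\setminus K_i)<a_*\quad\text{for all }i<n.$$

We show by induction that $K_i\subset C$ a.s. Assume this for $i$, and consider the factor set $Y=K_{i+1}\setminus C$. It has $a(Y)<a_*$.

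A site of $Y$ has at least $\theta+1$ neighbors in $Y\cup C$, and at most $\theta-1$ in $C$. So it has at least two neighbors in $Y$. If it has exactly two, then it has $\theta-1$ neighbors in $C$. Since $C$ is $L$-closed, every path of $L$ sites in $Y$ must contain a site with at least three neighbors in $Y$. Every site of $Y$ starts such a path, so the sites of degree at least three in $Y$ have density at least $a(Y)/N_L$. Hence

$$\mathrm{edg}(Y)\ge\Big(1+\frac1{2N_L}\Big)a(Y).$$

Lemma 1 forces $a(Y)=0$, which completes the induction.

By independence, $0=\mathbb P(o\in K_n\setminus C)=a(K_0)(1-a(C))$. ∎

A *$\theta$-ary tree* is an infinite rooted subtree of $\mathbb T_b$ in which each site has $\theta$ offspring.

**Proposition 1.** *If $S$ is a factor set with $a(S)<\delta$, then a.s. $[S]$ contains no $\theta$-ary tree.*

*Proof.* Take $C\supset[S]$ from Lemma 2, and let $Q$ be the set of roots of $\theta$-ary trees contained in $C$. For neighbors $u,v$, write $u\to v$ if $v$ is the root of a $\theta$-ary tree in $C$ that avoids $u$. Each $u\in Q$ has at least $\theta$ arrows to other sites of $Q$.

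If both $u\to v$ and $v\to u$, the two trees together lie in the core of $C$. By Lemma 3 this a.s. does not happen. Thus each edge carries at most one arrow, and $\mathrm{edg}(Q)\ge\theta\,a(Q)$. Since $a(Q)\le a(C)<e^{-5}m$, Lemma 1 with $k=\theta$ gives $a(Q)=0$. ∎

## 3. Comparison with the process with a frozen spin

The goal of this section is the following criterion.

**Proposition 2.** *Suppose that there is $t_0\ge0$ such that, for every finite set $W$, the set $[\eta_{t_0}\cup W]$ a.s. contains no $\theta$-ary tree. Then (1.4) holds.*

Let $\mathbb T^+$ be the component of $o$ after the edge $oo'$ is removed. Rooted at $o$, it is a tree in which every site has $b$ children. We regard $o'$ as the parent of $o$. Let $\eta^*_t$ be the process on $\mathbb T^+$ with $o'$ kept occupied, built from the same marks and initial states as $\eta_t$. Put $\sigma_t=\mathbb P(o\in\eta^*_t)$.

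Freezing the parent of $v$ can only increase the process in the subtree of $v$. Disjoint subtrees with frozen parents evolve independently. Call two sites *incomparable* if neither is an ancestor of the other. Then, for any $v\in\mathbb T^+$ and any incomparable $u,w$,

$$\mathbb P(v\in\eta_t^*)\le\sigma_t,\qquad \mathbb P(u,w\in\eta^*_t)\le\sigma_t^2.\tag{3.1}$$

In the same way, two distinct neighbors of $o$ both belong to $\eta_t$ with probability at most $\sigma_t^2$.

**Lemma 4.** *Under the hypothesis of Proposition 2, $\sigma_t\to0$.*

*Proof.* By (1.2), the set $W=\{o'\}\cup(\eta^*_{t_0}\setminus\eta_{t_0})$ is a.s. finite. There are countably many finite sets, so $K=[\eta_{t_0}\cup W]$ a.s. contains no $\theta$-ary tree. Moreover $\eta^*_t\subset K$ for all $t\ge t_0$.

Put $K_0=K\cap\mathbb T^+$, and let $K_{n+1}$ consist of the sites of $K_0$ with at least $\theta$ children in $K_n$. These sets decrease. Their intersection is empty, since each of its sites would have $\theta$ children in it. Define the *rank* of $v\in K_0$ as the least $n$ with $v\notin K_n$. A site of $K_0$ has at most $\theta-1$ children in $K_0$ whose rank is at least its own.

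Let $F$ be the smallest set that contains $o$ and its children in $K_0$, and that contains, with each $v\ne o$ in $F$, the children of $v$ in $K_0$ of smaller rank. This set is finite. The only neighbor of $o$ in $K\setminus F$ is $o'$. Every other site of $F$ has its parent in $F$. Hence each site of $F$ has at most $\theta-1$ neighbors in $K\setminus F$.

Almost surely there is a unit time interval after $t_0$ in which every site of $F$ has a $D$ mark and none has a $U$ mark. At its end $F$ is vacant, and it stays vacant forever. ∎

**Lemma 5.** *For any $\lambda$ there are $T,C_1\in(0,\infty)$ such that, for all $t\ge0$,*

$$\sigma_{t+T}\le\tfrac12e^{-2T/3}\sigma_t+C_1\sigma_t^2.$$

*Proof.* Fix $t$ and $T$. In this proof all copies of the frozen process start at time $t$ and use the same marks.

Let $\mathcal R$ be the set of $v\in\mathbb T^+$ such that the path $o=v_0,\dots,v_n=v$ has $U$ marks at $v_0,\dots,v_{n-1}$ at decreasing times in $(t,t+T]$. Two copies that initially agree on $\mathcal R$ agree at $o$ at time $t+T$. By (1.2),

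$$\mathbb E|\mathcal R|^2\le\Big(\sum_v\mathbb P(v\in\mathcal R)^{1/2}\Big)^2<\infty.$$

Let $E_v$ be the event that, for some subset $A$ of the path from $o$ to $v$, the site $o$ is occupied at time $t+T$ in the copy started from $A$ but vacant in the copy started from $A\setminus\{v\}$. Both $\mathcal R$ and the events $E_v$ are independent of $\eta^*_t$.

Suppose that $o\in\eta^*_{t+T}$ and that $\eta^*_t\cap\mathcal R$ contains no incomparable pair. Starting from the empty set leaves $o$ vacant. Add the sites of $\eta^*_t\cap\mathcal R$ to the initial set in order of depth. One of them changes the outcome at $o$, so $E_v$ occurs for some $v\in\eta^*_t$. Using (3.1), we conclude that

$$\sigma_{t+T}\le\sigma_t\sum_v\mathbb P(E_v)+\sigma_t^2\,\mathbb E|\mathcal R|^2.\tag{3.2}$$

We bound $\mathbb P(E_v)$ in two ways, for $v=v_n$ at depth $n$. The path $o',v_0,\dots,v_n$ is closed, so the copies in the definition of $E_v$ stay inside it.

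First, $v_n$ is permanently vacant after its first $D$ mark. Then $v_{n-1}$ is permanently vacant after its next $D$ mark, and so on. Thus $E_v$ requires a sum of $n+1$ independent mean one exponential variables to exceed $T$, and

$$\mathbb P(E_v)\le8^{n+1}e^{-7T/8}.\tag{3.3}$$

Second, let $n\ge2$ and $j=\lfloor n/2\rfloor$, and fix an integer $M\ge1$. A discrepancy starting at $v_n$ can reach $v_j$ by time $t+M$ only if $v_{n-1},\dots,v_j$ carry $U$ marks in this order during $(t,t+M]$. Suppose that they do not.

Consider a pair $\{v_{2i},v_{2i+1}\}$ with $2i+1\le j$, and one of the $M$ unit intervals that make up $(t,t+M]$. With probability $\pi=(1-e^{-1})^2e^{-2\lambda}$, both sites have a $D$ mark and neither has a $U$ mark in that interval. The pair is then permanently vacant in both copies, and the discrepancy never reaches $o$. These trials are independent, so

$$\mathbb P(E_v)\le\frac{(\lambda M)^{n-j}}{(n-j)!}+(1-\pi)^{M\lfloor j/2\rfloor}.$$

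Since $M$ is arbitrary, the numbers $\epsilon_n=\sup_T\mathbb P(E_{v_n})$ satisfy $\epsilon_n^{1/n}\to0$.

Multiply the $6/7$ power of (3.3) by the $1/7$ power of the bound $\mathbb P(E_v)\le\epsilon_n$. This gives

$$\sum_v\mathbb P(E_v)\le e^{-3T/4}\sum_{n\ge0}b^n8^{n+1}\epsilon_n^{1/7}.$$

The series converges and does not depend on $T$. For large $T$, (3.2) now gives the lemma. ∎

*Proof of Proposition 2.* By Lemmas 4 and 5, $\sigma_{t+T}\le e^{-2T/3}\sigma_t$ for all large $t$. Hence $\sigma_t\le C_2e^{-2t/3}$ for some $C_2<\infty$. By (1.1) and the remark after (3.1),

$$0\le\frac d{dt}(e^t\rho_t)\le\lambda\binom d2e^t\sigma_t^2\le\lambda\binom d2C_2^2\,e^{-t/3}.$$

The right side is integrable. ∎

*Proof of Theorem 1.* The two alternatives exclude each other. Suppose that $\rho_{t_0}<\delta$ for some $t_0$. Let $Z$ be an independent Bernoulli set of positive density, so small that $a(\eta_{t_0}\cup Z)<\delta$. By Proposition 1, a.s. $[\eta_{t_0}\cup Z]$ contains no $\theta$-ary tree. For finite $W$, the event $\{W\subset Z\}$ has positive probability and is independent of $\eta_{t_0}$. The hypothesis of Proposition 2 follows, and with it (1.4).

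Thus $\mathcal D=\bigcup_{t\ge0}\{(\lambda,p):\rho_t<\delta\}$, which is open by continuity. If $\theta>b$, there are no $\theta$-ary trees, so Proposition 2 always applies. ∎

*Proof of Corollary 1.* Theorem 1 gives $\lambda_{\exp}=\lambda_{\rm c}$ and $p_{\exp}(\lambda)=p_{\rm c}(\lambda)\ge\delta$. Theorem 3(ii), proved in Section 5, gives $\lambda_{\rm c}<\infty$. Since $\mathcal D$ is open and contains $(0,1)$, we have $\lambda_{\rm c}>0$ and $(\lambda_{\rm c},1)\notin\mathcal D$. For $\lambda\ge\lambda_{\rm c}$, Proposition 1 of [FS1] gives $p_{\rm c}(\lambda)<1$. Openness then gives $(\lambda,p_{\rm c}(\lambda))\notin\mathcal D$. ∎

## 4. Small λ: comparison with the mean-field model

*Proof of Theorem 2.* Assume (1.3), so that $\lambda>0$. The set $\eta_t$ is increasing in the initial states and the $U$ marks, and decreasing in the $D$ marks. Harris' inequality and (1.1) give

$$\frac d{dt}\rho_t\le-\rho_t+\lambda(1-\rho_t)\,\mathbb P(|\mathcal N_o\cap\eta_t|\ge\theta).$$

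Apply (2.2) with $z=e^{s+s^2}$. We have $\lambda\log(e/\rho_t)\le s^2$ by (1.3), and $(z-1)/\log z\le z$. Therefore

$$\frac d{dt}\rho_t\le-\frac{\rho_t}{1+s}+\lambda z(1-\rho_t)\,\mathrm{Bin}(d,\rho_t,\theta)\le\frac{G_{d,\lambda'}(\rho_t)}{1+s}.$$

Suppose that $\rho_{t_0}<p_{\rm c}^{\rm MF}(d,\lambda')$ for some $t_0$; this includes the case in which the right side is infinite. Then $G_{d,\lambda'}$ is negative and bounded away from zero on $[\delta,\rho_{t_0}]$. So $\rho_t$ eventually falls below $\delta$, contrary to (1.3). ∎

*Proof of Corollary 2.* (i) For $\lambda\le A/b$, the quantity $s$ is bounded by a constant depending only on $A$. Thus $\lambda'\le A'/b$ with $A'=A'(A)$. Since $\mathrm{Bin}(d,x,\theta)\le b^2x^2$, we get $p_{\rm c}^{\rm MF}(d,\lambda')\ge1/(A'b)$.

(ii) Here $\lambda'\sim\lambda\sim\lambda/(\lambda+1)$. Put $x_0=(\lambda b^\theta)^{-1/(\theta-1)}$, and note that $bx_0\to0$. For $\kappa\in\{b,b+1\}$ and $\tilde\lambda\sim\lambda$,

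$$\frac{G_{\kappa,\tilde\lambda}(\gamma x_0)}{\gamma x_0}\to-1+\frac{\gamma^{\theta-1}}{\theta!},$$

uniformly for $\gamma>0$ in bounded sets. Hence $\tilde\lambda>\lambda_{\rm c}^{\rm MF}(\kappa)$ eventually, and $p_{\rm c}^{\rm MF}(\kappa,\tilde\lambda)\sim(\theta!)^{1/(\theta-1)}x_0$. Theorem 1 of [FS1], Corollary 1 and Theorem 2 give

$$p_{\rm c}^{\rm MF}(b+1,\lambda')\le\inf_t\rho_t\le p_{\rm c}(\lambda)\le p_{\rm c}^{\rm MF}\big(b,\lambda/(\lambda+1)\big).\qquad∎$$

## 5. Large λ: comparison with bootstrap percolation

In this section $\theta\le b$ and $f(x)=p+(1-p)B(x)$. The derivative

$$B'(x)=b\binom{b-1}{\theta-1}x^{\theta-1}(1-x)^{b-\theta}$$

is unimodal and vanishes at $0$. It follows that

$$0<y<1\ \text{ and }\ B(y)\ge y\quad\Longrightarrow\quad B(x)\ge x\ \text{ for all }x\in[y,1].\tag{5.1}$$

Otherwise the mean value theorem would give three successive points at which $B'-1$ is positive, negative and positive.

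*Proof of Theorem 3(i).* We may assume $p>0$. Let $S^+$ be the smallest subset of $\mathbb T^+$ that contains $\eta_0\cap\mathbb T^+$ and contains every site with at least $\theta$ children in $S^+$. Then $x=\mathbb P(o\in S^+)$ is the smallest fixed point of $f$ in $[0,1]$, and so $f'(x)\le1$. Our hypothesis implies $x<1$; here we use that the supremum defining $p_{\rm f}$ is attained when $\theta<b$.

Call a site of $\mathbb T^+$ *weak* if it is initially vacant and has exactly $\theta-1$ children in $S^+$. Construct $[\eta_0]$ in rounds. By induction on the rounds, a site of $\mathbb T^+$ that joins no later than its parent belongs to $S^+$. A site of $\mathbb T^+$ that joins in a positive round has at least $\theta-1$ children that joined earlier. Hence every site of $[\eta_0]\cap\mathbb T^+$ is weak or belongs to $S^+$.

Given that a site is weak, each of its $b-\theta+1$ children outside $S^+$ is weak independently, with probability

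$$\frac{(1-p)\binom b{\theta-1}x^{\theta-1}(1-x)^{b-\theta+1}}{1-x}<1.$$

The sites reached from it by descending paths of weak sites thus form a Galton–Watson tree with mean offspring $f'(x)\le1$. Having no offspring has positive probability, so this tree is a.s. finite.

Now consider a $\theta$-ary tree in $[\eta_0]\cap\mathbb T^+$ with root $o$. Each of its weak sites has a weak child in it. So a.s. it has no weak site, and lies in $S^+$.

Let $y$ be the probability that $o$ is the root of a $\theta$-ary tree in $S^+$. This happens exactly when at least $\theta$ children of $o$ have the same property in their subtrees. Thus $y=B(y)$ and $y\le x$. Since $f(x)=x<1$ and $p>0$, we have $B(x)<x$. By (5.1), $y=0$.

Every $\theta$-ary tree contains one that starts at the root of a copy of $\mathbb T^+$ and stays in that copy. So a.s. $[\eta_0]$ contains no $\theta$-ary tree. Conditioning on $\{W\subset\eta_0\}$ gives the same conclusion for $[\eta_0\cup W]$. Proposition 2 applies with $t_0=0$. ∎

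*Proof of Theorem 3(ii).* By Theorem 1 and monotonicity, it suffices to prove survival of the oriented process on $\mathbb T^+$, in which a birth needs $\theta$ occupied children. In that process the subtrees of the children of a site evolve independently of each other and of the marks at that site.

Put $h=\lambda^{-1/2}$ and $I_n=[nh,(n+1)h]$. Say that $v$ is *good at step $n$* if it is occupied throughout $I_n$. Define faults as follows:

- $(v,0)$ is a *fault* if $v$ is initially vacant or has a $D$ mark in $I_0$;
- for $n\ge1$, $(v,n)$ is a *fault* if $v$ has a $D$ mark in $I_{n-1}\cup I_n$ or has no $U$ mark in $I_{n-1}$.

The second event has probability at most $\epsilon^2:=2h+e^{-\lambda h}$, which tends to $0$ as $\lambda\to\infty$.

If $(v,0)$ is not a fault, then $v$ is good at step $0$. If $n\ge1$ and $(v,n)$ is not a fault, then $v$ is good at step $n$ provided that either $v$, or at least $\theta$ of its children, are good at step $n-1$. Let $g_n$ be the probability that $o$ is good at step $n$. We show that $\liminf_n g_n>0$ for large $\lambda$.

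*The case $\theta<b$.* We have $g_0\ge p-h$ and, for $n\ge1$,

$$g_n\ge(1-\epsilon^2)B(g_{n-1}),\qquad g_n\ge f(g_{n-1})-n\epsilon^2.$$

For the second inequality, discard the event that $o$ has a $D$ mark before time $(n+1)h$ or has no $U$ mark in $I_{n-1}$.

Since $B'(1)=0$, there is $y<1$ with $B(y)>y$. Since $p>p_{\rm f}$, we have $f(x)>x$ on $[0,1)$, so some iterate $f^N(p)$ exceeds $y$. For large $\lambda$, the second inequality gives $g_N\ge y$. The first then gives $g_n\ge y$ for all $n\ge N$.

*The case $\theta=b$.* Now $q=1-p<1/b$. Put $\mu_0=q+\epsilon$ and $\mu_n=\epsilon$ for $n\ge1$. Conditions on the marks at steps of the same parity are independent. Hence, for every site $v$ and every finite set $A$ of steps,

$$\mathbb P\big((v,n)\text{ is a fault for all }n\in A\big)\le\prod_{n\in A}\mu_n.\tag{5.2}$$

Define $X_n(v)\in\{0,1\}$ recursively. Set $X_n(v)=1$ if and only if $(v,n)$ is a fault, or $n\ge1$ and $X_{n-1}(v)=X_{n-1}(c)=1$ for some child $c$ of $v$. Then $X_n(v)=0$ implies that $v$ is good at step $n$.

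Fix $N$, and erase all faults at steps or depths greater than $N$. This does not change $X_N(o)$. A *run* of $v$ is a maximal interval of steps on which $X_\cdot(v)=1$. After the erasure all runs are finite, and sites deeper than $N$ have none.

Choose $\beta>1$ with $bq\beta<1$, and then $M$ with $1+bq\beta M<M$. Take $\lambda$ so large that

$$r:=\epsilon\beta+\frac{b\epsilon\beta^2M}{\beta-1}<1,\qquad \frac{1+b\mu_0\beta M}{1-r}\le M.\tag{5.3}$$

We claim that each site $v$ has nonnegative weights $w_v(J)$, indexed by the finite intervals of steps, such that

$$\mathbb P(J_1,\dots,J_l\text{ are runs of }v)\le\prod_{k=1}^lw_v(J_k)\quad\text{for distinct }J_1,\dots,J_l,\tag{5.4}$$

$$\sum_{J:\ \min J=i}w_v(J)\beta^{|J|}\le\mu_i\beta M\quad\text{for all }i\ge0.\tag{5.5}$$

At depths greater than $N$, take $w_v=0$. Suppose now that the claim holds for the children of $v$.

An *explanation* of $J=[i,j]$ consists of the fault $(v,i)$ and a sequence of moves leading from $i$ to $j$. A move from $n$ is of one of two kinds:

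- it goes to $n+1$ and uses the fault $(v,n+1)$;
- it goes to $\max J'+1$ and uses an interval $J'\ni n$ as a run of a specified child $c$. We allow $0\in J'$ only in the first move.

The weight of an explanation is the product of $\mu_n$ over its faults $(v,n)$ and of $w_c(J')$ over its runs. Let $w_v(J)$ be the total weight of the explanations of $J$.

Every run $[i,j]$ of $v$ has an explanation whose faults and runs are all present. Indeed, $(v,i)$ must be a fault. Suppose that we have reached $n<j$. If some child has a run containing $n$, use one that ends last. Then $X_\cdot(v)$ equals $1$ up to the step following that run, so the move does not pass $j$. If no child has such a run, then $(v,n+1)$ must be a fault. By this choice, every run of a child that contains $0$ has ended once the first move is made.

The faults in an explanation of $J$ are at distinct steps of $J$. Its runs have distinct right endpoints, all in $J$. Distinct runs of $v$ are disjoint, so their explanations use distinct faults and distinct runs of children. A union bound, (5.2), independence and the induction hypothesis now give (5.4).

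To prove (5.5), multiply the weight of each move from $n$ to $n'$ by $\beta^{n'-n}$. By (5.5) for the children, the moves from $n$ that use a run containing $0$ have total weight at most $b\mu_0\beta M$. All other moves from $n$ have total weight at most

$$\epsilon\beta+b\sum_{k=1}^n\epsilon\beta M\,\beta^{-(n-k)}\le r.$$

The left side of (5.5) is therefore at most $\mu_i\beta(1+b\mu_0\beta M)/(1-r)$. By (5.3), the claim follows.

Finally,

$$1-g_N\le\sum_{J\ni N}w_o(J)\le\sum_{i=0}^N\mu_iM\beta^{-(N-i)}\le\mu_0M\beta^{-N}+\frac{\epsilon M\beta}{\beta-1}.$$

The last term is less than $1$, by (5.3). Hence $\liminf_Ng_N>0$. ∎

*Proof of (1.5).* Parts (i) and (ii) give $p_{\exp}(\infty)=p_{\rm c}(\infty)=p_{\rm f}$. The asymptotics of $p_{\rm f}$ are known, and we recall the computation. As $b\to\infty$, we have $B(\gamma m)/m\to\gamma^\theta/\theta!$ uniformly for bounded $\gamma$. Fix $\gamma_0$ with $\gamma_0^{\theta-1}>\theta!$. By (5.1), for large $b$ the points $x\ge\gamma_0m$ do not contribute to the supremum defining $p_{\rm f}$. Hence

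$$\frac{p_{\rm f}}m\to\max_{\gamma>0}\Big(\gamma-\frac{\gamma^\theta}{\theta!}\Big)=\Big(1-\frac1\theta\Big)\big((\theta-1)!\big)^{1/(\theta-1)}.\qquad∎$$

## References

**[BGH]** Backhausz, Á., Gerencsér, B. and Harangi, V. (2019) Entropy inequalities for factors of IID. *Groups, Geometry, and Dynamics* **13**. arXiv:1706.04937.

**[BS]** Backhausz, Á. and Szegedy, B. (2018) On large-girth regular graphs and random processes on trees. *Random Structures and Algorithms* **53**. arXiv:1406.4420.

**[BPP]** Balogh, J., Peres, Y. and Pete, G. (2006) Bootstrap percolation on infinite trees and non-amenable groups. *Combinatorics, Probability and Computing* **15**, 715–730.

**[Bow]** Bowen, L. (2010) The ergodic theory of free group actions: entropy and the $f$-invariant. *Groups, Geometry, and Dynamics* **4**, 419–432.

**[CLR]** Chalupa, J., Leath, P. L. and Reich, G. R. (1979) Bootstrap percolation on a Bethe lattice. *Journal of Physics C* **12**, L31–L35.

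**[CD]** Chatterjee, S. and Durrett, R. (2013) A first order phase transition in the threshold $\theta\ge2$ contact process on random $r$-regular graphs and $r$-trees. *Stochastic Processes and their Applications* **123**, 561–578.

**[Chen]** Chen, H.-N. (1994) On the stability of a population growth model with sexual reproduction on $\mathbb Z^d$, $d\ge2$. *Annals of Probability* **22**, 1195–1226.

**[CFKR]** Coja-Oghlan, A., Feige, U., Krivelevich, M. and Reichman, D. Contagious sets in expanders. arXiv:1306.2465.

**[DG]** Durrett, R. and Gray, L. Some peculiar properties of a particle system with sexual reproduction. Unpublished manuscript.

**[FKR]** Feige, U., Krivelevich, M. and Reichman, D. Contagious sets in random graphs. arXiv:1602.01751.

**[FS1]** Fontes, L. R. and Schonmann, R. H. (2008) Threshold $\theta\ge2$ contact processes on homogeneous trees. *Probability Theory and Related Fields* **141**, 513–541. Statement numbers refer to arXiv:math/0603109.

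**[FS2]** Fontes, L. R. and Schonmann, R. H. (2008) Bootstrap percolation on homogeneous trees has 2 phase transitions. *Journal of Statistical Physics* **132**, 839–861.

**[GS]** Gamarnik, D. and Sudan, M. (2017) Limits of local algorithms over sparse random graphs. *Annals of Probability* **45**, 2353–2376.

**[LP]** Lyons, R. and Peres, Y. (2016) *Probability on Trees and Networks.* Cambridge University Press.

**[Nam]** Nam, D. A discontinuous phase transition in the threshold-$\theta\ge2$ contact process on random graphs. arXiv:1907.05005.

**[OS]** Olesker-Taylor, S. and Stauffer, A. (2026) Bootstrap percolation with recovery. arXiv:2612.31668.

**[RV]** Rahman, M. and Virág, B. (2017) Local algorithms for independent sets are half-optimal. *Annals of Probability* **45**, 1543–1577.

**[SST]** Swart, J. M., Szabó, R. and Toninelli, C. Peierls bounds from Toom contours. arXiv:2202.10999.

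**[Toom]** Toom, A. (1974) Nonergodic multidimensional systems of automata. *Problems of Information Transmission* **10**, 239–246.
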